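# Improved Bounds for Online Joint Replenishment and Multi-Level Aggregation with Holding and Backlog Costs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Azar and Lewkowicz gave a 16-competitive algorithm for the online Joint Replenishment Problem (JRP) with arbitrary request-dependent holding and backlog costs. Shmoys, Suriyanarayana and Umboh obtained ratio 5. We give a deterministic 3.65-competitive algorithm. We also resolve the multi-level problem posed by Azar and Lewkowicz, with ratio less than $D+2$ on trees of depth $D$. Without holding costs our ratio is $D+1$, improving the recent bound of $2D$. Finally, we prove lower bounds of $1+\sqrt2$ for a single item and $2.879$ for multiple items. The previous lower bounds were $2$ and $2.754$.

## 1 Introduction

In the JRP, requests for items arrive over time and are satisfied by services. A service pays a joint cost $c(r)$, plus $c(v)$ for each item $v$ that it includes. In the make-to-order version, a request also pays a backlog cost that grows while it waits. Moseley, Niaparast and Ravi [11] added holding costs, which are paid when a request is served before its deadline. They obtained constant ratios when all requests share the same cost functions.

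Azar and Lewkowicz [3] allowed every request its own monotone functions. They proved ratios of 4 for a single item and 16 for multiple items, and they asked for better bounds and for an extension to multi-level trees. Shmoys, Suriyanarayana and Umboh [12] proved ratios of $\varphi+1\approx2.618$ and 5 in the same model, where $\varphi$ is the golden ratio. To our knowledge these are the best earlier bounds.

### 1.1 Our Results

**Theorem 1.1.** Online multi-item JRP with arbitrary request-dependent monotone holding and backlog costs has a deterministic polynomial-time 3.65-competitive algorithm.

The second result covers trees of any depth.

**Theorem 1.2.** Let $\gamma_D=(\sqrt{D^2+4D}-D)/2<1$. Online multi-level aggregation with holding and backlog costs on trees of depth $D$ has a deterministic polynomial-time algorithm with ratio $D+1+\gamma_D$. Without holding costs the ratio is $D+1$.

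These two ratios hold exactly for step functions, and hence in discrete time. For continuous functions they hold up to an arbitrarily small additive $\varepsilon$. For $D=1$, Theorem 1.2 recovers the ratio $\varphi+1$ of [12].

One might hope that holding costs come for free, so that the make-to-order ratios 2 and 3 remain achievable. For a single item this is false.

**Theorem 1.3.** With holding and backlog costs, no deterministic algorithm has ratio below $1+\sqrt2$ for a single item. For multiple items, none has ratio below $2.879\ldots$, the largest root of $z^3-3z^2+1$. Both bounds hold even if an additive constant is allowed.

The optimal ratios therefore lie in $[2.414,\,2.619]$ and $[2.879,\,3.65]$. We do not determine them exactly.

Our algorithms cut each cost function into weighted time windows. One budget then pays both for extra items and for holding, in the order in which the windows expire. If that budget later proves too small, the optimum must have paid for what it bought. The analysis charges the optimum directly and uses no linear program.

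### 1.2 Previous Work

Without holding costs, the optimal deterministic ratio for a single item is 2 [9]. For multiple items the best known upper bound is 3 [8] and the best known lower bound is 2.754 [6].

Multi-level aggregation was introduced in [5]. With deadlines, ratios $O(D)$ [7] and $D$ [10] are known. With backlog costs, the $O(D^2)$ bound of [4] was recently improved to $2D$ by Ahmadian et al. [1]. Azar and Iluz [2] allow functions that rise and fall many times. They obtain a randomized ratio with logarithmic factors in the input parameters. Their lower bound of 4 uses those more general functions.

We borrow several ideas:

- Choosing extra items by simulating the future comes from [8].
- Ranking early requests by virtual deadlines comes from [3, 12].
- Using a holding budget smaller than the service cost comes from [12].
- Counters and recursive investment come from [4, 7, 10, 1].
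- Stopping an instance just after an online service, and restarting on a faster time scale, follows the lower bounds of [8, 6].

## 2 Preliminaries

We are given a tree with root $r$ and node costs $c(u)\ge0$, where $c(r)>0$. Its depth $D$ is the largest number of nodes on a root-to-leaf path. The single-item problem has $D=1$. The multi-item problem has $D=2$, with requests at the leaves, which are the items.

A request $p$ is revealed at time $a_p$, together with its node $v_p$, its deadline $d_p\ge a_p$ and its cost function $c_p$. This function is non-increasing on $[a_p,d_p]$, non-decreasing afterwards, and tends to infinity. The value $\infty$ is allowed, which covers a finite horizon.

A service at time $t$ pays for a subtree containing $r$. It may serve any pending requests in that subtree, paying $c_p(t)$ for each. Arrivals at time $t$ precede services at time $t$. We allow several services at the same time, since merging them only lowers the cost. We write $ALG$ and $OPT$ for the online algorithm and an optimal solution, and also for their costs.

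**Step functions.** Subtracting $c_p(d_p)$ from $c_p$ can only increase the ratio, so we assume $c_p(d_p)=0$. In Sections 3 and 4 we also assume that $c_p$ takes finitely many values and has closed sublevel sets.

Continuous functions, as in [3], are rounded to this form as follows. Replace by $\infty$ every value above the cost of the path from $v_p$ to $r$, since $OPT$ never pays such a value. For the $i$-th request, round the other positive values up to the form $\varepsilon c(r)2^{-i}(1+\varepsilon)^j$ with $j\ge0$. This creates polynomially many steps and increases $OPT$ by a factor of at most $1+2\varepsilon$.

**Pieces.** Let $0=\lambda_0<\dots<\lambda_k=\infty$ be the values of $c_p$. For $j<k$, the $j$-th *piece* of $p$ has *weight* $\lambda_{j+1}-\lambda_j$ and *window* $\{t\ge a_p:c_p(t)\le\lambda_j\}$. The windows of $p$ are nested closed intervals, and $c_p(t)$ is the total weight of the pieces whose window avoids $t$.

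A piece is *due* at the right endpoint of its window. It is *future* before the left endpoint and *open* from that time on. We order all pieces by due time, then by request, then by $j$. A piece may be split into consecutive parts with the same window.

The algorithms *handle* pieces in this order and never leave a piece of a pending request unhandled after its due time. The *first piece* is the earliest unhandled piece of a pending request. The *current piece* of $p$ is its own earliest unhandled piece. Nesting gives the following.

**Observation 2.1.** If the current piece of $p$ is open at time $t$, then $c_p(t)$ is the weight of the handled pieces of $p$ whose window avoids $t$. If some piece of $p$ was handled while open, then the current piece of $p$ is open.

A piece is *missed* if $OPT$ serves its request outside its window.

**Observation 2.2.** $OPT$ equals its service cost plus the weight of the missed pieces. A piece located at or below $u$ is missed whenever $OPT$ does not serve $u$ during its window.

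**Periods.** A *period* of $u$ runs from one service of $u$ by $ALG$ to the next. If these occur at times $t'$ and $t$, we identify the period with $(t',t]$. The first period has $t'=-\infty$.

A period is *anchored* if $OPT$ serves $u$ in it. So $u$ has at most as many anchored periods as $OPT$ has services of $u$.

During the period, a piece is *fresh for $u$* if its window starts after $t'$, and *stale for $u$* otherwise. The request of a stale piece had arrived by time $t'$.

## 3 Holding and Backlog Costs – Multi Items

### 3.1 Algorithm

Set
$$R=3.648,\quad x=R-2,\quad \gamma=0.79,\quad \delta=\tfrac1{R-1},\quad \kappa=1+\gamma,\quad f=\kappa-\delta .$$
Direct calculation gives
$$2+\gamma+\tfrac fx\le R,\qquad \left(1+\tfrac1x\right)f\le R(1-\delta),\qquad \left(1+\tfrac1x\right)\kappa\le R\gamma. \tag{1}$$

Each item $v$ has a counter. It holds *late* pieces, *reserved* pieces, and *filler*, which is weight that belongs to no piece. Let $N_v$ be the weight of the late pieces in the counter that are fresh for $r$, and let $O_v$ be the rest of its content. Put
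$$Z=\sum_v\,(O_v+N_v-c(v))^+ .$$
A piece of item $v$ is *blocked* if it is stale for $v$, or if it is stale for $r$ and $O_v=c(v)$. Weight is always added continuously, splitting pieces when necessary.

**Algorithm 1.**

**Event triggering.** While the first piece is due now and is not blocked, handle it as late and add it to its item's counter. Start a service as soon as $Z=c(r)$, or the first piece is due now and is blocked.

The service builds a set $S$ of items. Throughout the service, any request for an item of $S$ whose current piece is open is served immediately.

1. **Mature Phase.** If a blocked piece of $v$ triggered the service, add filler to $v$ until its counter holds at least $c(v)$. Let $S$ consist of all items $v$ whose counter holds at least $c(v)$. From each such counter, remove the excess over $c(v)$, taking it from pieces that are fresh for $r$. The removed pieces are now called *surplus* instead of late.

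2. **Global Phase.** Take a budget of $x\,c(r)$. While budget and pending requests remain, consider the first piece $\sigma$, say of item $v$. All prices are per unit of weight.
   - If $\sigma$ is future, handle it as *prepaid*, at price $1$.
   - If $\sigma$ is open and fresh for $v$, handle it as reserved and add it to the counter of $v$, at price $f$.
   - If $\sigma$ is open and stale for $v$, add filler to the counter of $v$, at price $\kappa$. The piece stays unhandled.

   An item $v$ joins $S$ as soon as its counter reaches $c(v)$. When the phase ends, *cancel* the reservations of the items outside $S$. Those pieces leave the counters and become unhandled again.

3. **Local Phase.** For each $v\in S$, let $U$ be the reserved weight in its counter. Prepay the unhandled pieces of pending requests for $v$, in order, until weight $\gamma c(v)-\delta U$ has been prepaid or no request for $v$ is pending. Then empty the counter of $v$.

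The rules maintain $O_v\le c(v)$, so the excess in the Mature Phase is at most $N_v$. Every service serves the request that triggered it. Every step finishes a piece, reaches a threshold or exhausts a budget, so the running time is polynomial.

The term $-\delta U$ reflects that a reserved piece causes no backlog. We use this saving to shrink the local budget, which makes extra items cheaper for the Global Phase.

### 3.2 Analysis

**Theorem 3.1.** Algorithm 1 is $R$-competitive for step functions.

Theorem 1.1 follows by rounding with $\varepsilon=1/4000$.

**Definition 3.2.** A service has *type A* if the period of $r$ that it ends is anchored. Otherwise it has *type B* if it was triggered by $Z=c(r)$, and *type C* if it was triggered by a blocked piece. Let $n_A,n_B,n_C$ count the three types. A Global Phase is *confirmed* if the next service has type C.

At the end of a period $\pi$ of item $v$, the counter holds late weight $L_\pi$, reserved weight $U_\pi$ and filler $F_\pi$, with $L_\pi+U_\pi+F_\pi=c(v)$. We also use the following notation.

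- $U^*_\pi$ is the part of $U_\pi$ that comes from a confirmed phase.
- $F^*_\pi$ is the part of $F_\pi$ that comes from a Mature Phase or a confirmed phase.
- $H^*$ is the total weight prepaid in confirmed phases.
- $Z_{\rm all}$ is the total surplus weight.

Define
$$X=(R-1)\,c(r)(n_A+n_B)+Z_{\rm all}+R\,H^*,\qquad Y=\sum_\pi\big(L_\pi+(1-\delta)U^*_\pi+\gamma F^*_\pi\big).$$

**Lemma 3.3.** $ALG\le X+R\,Y$.

**Lemma 3.4.** $X/R$ is at most the root cost of $OPT$, plus the missed weight among surplus and globally prepaid pieces.

**Lemma 3.5.** $Y$ is at most the item cost of $OPT$, plus the missed weight among late, reserved and locally prepaid pieces.

*Proof of Theorem 3.1.* Each piece ends up in at most one of these five classes. By Lemmas 3.4 and 3.5 and Observation 2.2, $X/R+Y\le OPT$. Now apply Lemma 3.3. ∎

### 3.3 Analyzing the confirmed phases

**Lemma 3.6.** Suppose the Global Phase at time $t'$ is confirmed by a service at time $t$. Then:

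1. The phase spent its whole budget.
2. Every piece that it prepaid, reserved or bought filler for is due by $t$.
3. Every piece that it cancelled is late by the time of that service, and never becomes surplus.

Moreover, $OPT$ has no service in $(t',t]$.

*Proof.* The last statement is part of the definition of type C.

Let $\sigma$ be the blocked piece that triggers the service at $t$. It is stale for $r$, so its request was pending throughout the phase. Hence the budget ran out, which proves (1).

Let $\sigma_0$ be the first piece at the moment the budget ran out. Every piece that the phase worked on is $\sigma_0$ or precedes it. After the service, every unhandled piece that is stale for $r$ either was cancelled, or is $\sigma_0$ or later.

A cancelled piece of item $v$ is fresh for $v$. Also, the counter of $v$ held less than $c(v)$ before the cancellation, because $v$ did not join $S$. Between services, $O_v$ grows only through pieces that are stale for $r$, and the cancelled pieces come first among these. So $O_v<c(v)$ while they are handled again, and none of them is blocked.

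Therefore $\sigma$ is $\sigma_0$ or later. As $\sigma$ is due at $t$, this proves (2). All cancelled pieces precede $\sigma$, so they have become late. They are stale for $r$, so they never become surplus. ∎

*Proof of Lemma 3.3.* By Observation 2.1, the requests cost at most the total late, surplus and prepaid weight. Reserved pieces that are not cancelled cost nothing, because their windows contain the service time.

For a period $\pi$ of $v$, the item cost, the late weight and the local prepayment sum to at most
$$c(v)+L_\pi+\gamma c(v)-\delta U_\pi=(2+\gamma)L_\pi+fU_\pi+\kappa F_\pi .$$
Every period that receives weight does end, since every request is eventually served.

No piece is stale before the first service, so that service does not have type C. Hence exactly $n_A+n_B$ phases are unconfirmed. Their budgets cover their own prepayments and the terms $f(U_\pi-U^*_\pi)$ and $\kappa(F_\pi-F_\pi^*)$. Thus
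$$ALG\le c(r)\big((1+x)(n_A+n_B)+n_C\big)+Z_{\rm all}+H^*+\sum_\pi\big((2+\gamma)L_\pi+fU^*_\pi+\kappa F^*_\pi\big).$$

By Lemma 3.6, the confirmed phases spend exactly $x\,c(r)\,n_C$. The pieces that they cancel are distinct and are counted in $\sum_\pi L_\pi$. So
$$x\,c(r)\,n_C\le H^*+\sum_\pi\big(fL_\pi+fU^*_\pi+\kappa F^*_\pi\big).$$
Substitute this bound for $c(r)\,n_C$. The lemma follows from (1), together with $1+x=R-1$ and $1+1/x\le R$. ∎

### 3.4 Analyzing the root

*Proof of Lemma 3.4.* Each service has surplus at most $c(r)$. A service of type A therefore contributes at most $R\,c(r)$ to $X$, and it ends an anchored period of $r$.

The window of a surplus piece lies inside the period of $r$ in which the piece was handled. So the surplus of a service of type B or C is missed. A service of type B has surplus exactly $c(r)$ and contributes $R$ times this amount. A service of type C contributes only its surplus.

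Finally, a piece prepaid in a confirmed phase at time $t'$ is future at $t'$. By Lemma 3.6 its window lies in an interval $(t',t]$ that contains no service of $OPT$, so it is missed. ∎

### 3.5 Analyzing the items

Call a period $\pi$ of $v$ *dependent* if it is not anchored and $F^*_\pi>0$.

**Lemma 3.7.** A dependent period $\pi$ of $v$ has a preceding period $\pi^-$. The Local Phase that ends $\pi^-$ prepaid weight exactly $\gamma c(v)-\delta U_{\pi^-}$ for $v$, and all of it is missed. If $\pi^-$ is not anchored, its reserved pieces are missed as well.

*Proof.* Let $\pi=(t',t]$. Some filler counted in $F^*_\pi$ was added at a time $s\le t$, for a piece $\sigma$ due at time $e$. Positive filler is added only for pieces that are stale for $v$, so $\pi^-$ exists.

$OPT$ has no service in $(s,e]$. In a Mature Phase this holds because $e=s$, and in a confirmed phase it holds by Lemma 3.6. Since $\pi$ is not anchored, $OPT$ does not serve $v$ in $(t',e]$.

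Throughout the service that ends $\pi^-$, the piece $\sigma$ was unhandled and its request was pending. So the Local Phase spent its whole budget. Every piece of $v$ prepaid or reserved in that service precedes $\sigma$, and is therefore due by $e$.

The prepaid pieces have windows that start after $t'$, so they are missed. The reserved pieces have windows that start after $\pi^-$ begins, so they are missed unless $\pi^-$ is anchored. ∎

*Proof of Lemma 3.5.* For a dependent period $\pi$, bound $\gamma F^*_\pi$ by $\gamma c(v)$. Charge $\gamma c(v)-\delta U_{\pi^-}$ to the missed prepaid pieces of Lemma 3.7, and move the remaining $\delta U_{\pi^-}$ to $\pi^-$.

An anchored period now carries at most $L_\pi+U_\pi+F_\pi=c(v)$. Charge this to the service of $v$ by $OPT$ in that period.

An unanchored period carries $L_\pi+(1-\delta)U^*_\pi$, plus $\delta U_\pi$ if the next period is dependent.

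- Its late pieces have windows inside $\pi$, so they are missed.
- The pieces counted in $U^*_\pi$ are fresh for $v$ and were reserved at the end of $\pi$. By Lemma 3.6, $OPT$ has no service from then until they are due, so they are missed.
- If the next period is dependent, all of $U_\pi$ is missed, by Lemma 3.7.

In every case, the period carries at most the missed weight of its own late and reserved pieces. ∎

## 4 Holding and Backlog Costs – Multi Levels

### 4.1 Algorithm

Fix $\gamma\in[0,1]$. Each node $u$ has a counter that holds money, and $u$ is *full* when the counter holds $c(u)$. Let $S$ be the subtree of the ongoing service, with $S=\emptyset$ between services.

We *pay for* the current piece $\sigma$ of a request $p$ by spending money continuously, as follows.

- If $\sigma$ is future, an equal weight of $\sigma$ is handled as *prepaid*.
- If $\sigma$ is open, the money enters the counter of $w$, the lowest node on the path from $v_p$ to $r$ that is not full. If $\sigma$ is fresh for $w$, an equal weight of $\sigma$ is handled as *assigned to $w$*. Otherwise the money is *filler*, and $\sigma$ stays unhandled.

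**Algorithm 2.**

**Event triggering.** While the first piece is due now, pay for it with newly created money. If its whole path is full, start a service with $S=\{r\}$ instead.

**Closure.** During a service, every full node whose parent is in $S$ joins $S$ immediately. Every request at a node of $S$ whose current piece is open is served immediately.

**Investment Phase.** Each node $u$ that joins $S$, including $r$, takes one turn. Its budget is $\gamma c(u)$ if it has depth $D$, and $c(u)$ otherwise. It pays for the first piece in its subtree, repeatedly, until the budget is spent or no request in the subtree is pending. After all turns, the counters of $S$ are emptied.

By Closure, when $u$ pays for an open piece, the node $w$ exists, lies outside $S$, and is a proper descendant of $u$. The running time is polynomial, as before.

### 4.2 Analysis

**Theorem 4.1.** For $\gamma>0$, Algorithm 2 has ratio at most $\max\{D+1+\gamma,\ 1+D/\gamma\}$. Without holding costs, $\gamma=0$ gives ratio at most $D+1$.

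The two terms are equal at $\gamma=\gamma_D$, so this proves Theorem 1.2.

Let $M$ be the total money created. Let $Q$ be the service cost of $OPT$ plus the missed assigned weight, and let $W$ be the missed prepaid weight. Then $Q+W\le OPT$.

**Lemma 4.2.** $ALG\le(D+\gamma)M+Q$.

**Lemma 4.3.** $M\le Q+W/\gamma$. Without holding costs and with $\gamma=0$, we have $M\le Q$.

*Proof of Theorem 4.1.* The lemmas give $ALG\le(D+1+\gamma)Q+(1+D/\gamma)W$. Without holding costs, they give $ALG\le(D+1)Q$. ∎

*Proof of Lemma 4.2.* View the budget of a node of depth less than $D$ as the money from its own counter, passed on. Money then moves strictly downward. A created unit pays for at most one node at each depth below $D$. After that it pays for at most one prepayment or one node of depth $D$. In the latter case it causes at most $\gamma$ further prepayment. So service costs and prepayments total at most $(D+\gamma)M$.

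By Observation 2.1, it remains to bound the assigned pieces that are due before their request is served. Suppose such a piece of $p$ is assigned to $w$. All nodes below $w$ on the path of $p$ are then full, and they stay full until $w$ is served. By Closure, $p$ is served at the end of the current period of $w$.

The piece is fresh for $w$, so its window lies inside that period. Hence it is missed unless the period is anchored. At most $c(w)$ weight is assigned to $w$ in one period, so these pieces weigh at most $Q$ in total. ∎

*Proof of Lemma 4.3.* A payment made at time $s$ for a piece due at time $e$ is *good for $u$* if $OPT$ does not serve $u$ in $(s,e]$. Such a payment is also good for every descendant of $u$. Created money is good for every node, since $e=s$.

Consider the money that enters the counter of $u$ during a period $(t',t]$ and is good for $u$. There is at most $c(u)$ of it, and there are three cases.

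1. *The period is anchored.* Charge the money to the service of $u$ by $OPT$.

2. *The period is unanchored and none of this money is filler.* Each corresponding assigned piece is fresh for $u$, and $OPT$ does not serve $u$ from $t'$ until the piece is due. So the piece is missed, and we charge the money to it.

3. *The period is unanchored and some of this money is filler, for a piece $\sigma$ due at time $e$.* Then $OPT$ does not serve $u$ in $(t',e]$. Since $\sigma$ is stale, it was an unhandled piece of a pending request throughout the turn of $u$ at time $t'$. That turn therefore spent its whole budget, on pieces due by $e$. All of those payments are good for $u$. Charge the money to that turn.

Let $G$ be the total good money entering counters. Let $G_1$ and $G_2$ be the amounts that turns spend on counters and on prepayments, counting only payments that are good for the paying node. Then $G\ge M+G_1$.

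Each turn is charged at most once, and nodes of depth $D$ spend only on prepayments. The three cases therefore give
$$G\le Q+G_1+G_2/\gamma .$$
A good prepayment is for a future piece whose window contains no service of the paying node by $OPT$. That piece is missed, so $G_2\le W$. The first claim follows.

Without holding costs, every piece is open on arrival, so nothing is prepaid. A node of depth $D$ serves all of its pending requests whenever it is included, so Case 3 never occurs there. Hence $G\le Q+G_1$. ∎

## 5 Lower Bounds

This section proves Theorem 1.3. We take $c(r)=1$ and merge simultaneous services of $ALG$. All intervals have positive length, and $P<Q$ means that $P$ ends before $Q$ begins. Fix a large integer $n$. We use two gadgets.

- A *ramp* on $[s,s']$ is a request that arrives at $s$. Its cost increases continuously from $0$ at $s$ to $\infty$ at $s'$.
- A *group* of weight $w$ for an interval $Q$ uses points $q_0<\dots<q_{n+1}$ with $Q=[q_0,q_{n+1}]$. It consists of $n$ requests. The $i$-th costs $w/n$ before $q_0$, zero on $[q_0,q_i]$, and $\infty$ afterwards.

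Infinite values can be replaced by a sufficiently large constant, with the adversary stopping if $ALG$ ever incurs it.

### 5.1 Single Item

Let $R=1+\sqrt2$. The adversary plays rounds and maintains intervals $P<Q$. The offline solution may *postpone* requests, subject to two invariants:

- A postponed ramp can be served anywhere in $P$ for the amount already charged.
- A postponed group request can be served anywhere in $Q$ for free.

A round begins at the left endpoint $s$ of $P$, with a ramp on $P$ and a group of weight 1 for $Q$. Suppose $ALG$ serves the ramp at time $t$, at cost $b$. Let $h=i/n$ be the holding cost it has paid on the group by then, and let $\beta=\min\{b,1\}$.

**Case 1: $1+b+h\ge R\beta$.** End the round. Replace $Q$ by $[q_0,q_1]$ and postpone the group. Replace $P$ by a subinterval just after $t$ on which the ramp costs at most $b+1/n$.

If $b<1$, the offline solution postpones the ramp. Otherwise it serves all outstanding ramps at $s$. Its charge is at most $\beta+1/n$, while $ALG$ pays at least $R\beta$.

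**Case 2: $1+b+h<R\beta$.** Then $h<\sqrt2\,\beta-1$, and in particular $i<n$. Wait until $q_{i+1}$. By then $ALG$ must serve again, so it pays at least $2+b+h$. We have
$$2+b+h-R(1+h)\ \ge\ 1-\sqrt2+\beta-\sqrt2\,h\ >\ 1-\beta\ \ge\ 0 .$$
At time $s$, the offline solution serves all outstanding ramps and the first $i+1$ requests of the group. Its new charge is $1+h+1/n$. It postpones the rest of the group. The new intervals $P<Q$ are chosen inside $(q_{i+1},q_{i+2})$.

Both cases preserve the invariants. After the last round, one service in $P$ and one in $Q$ complete the offline solution. $ALG$ pays at least 1 in each round, so
$$OPT\le\left(\tfrac1R+\tfrac1n\right)ALG+2 .$$
Taking $n$ and the number of rounds large proves the single-item bound. ∎

### 5.2 Multi Items

Let $R=2.879\ldots$ be the largest root of $z^3-3z^2+1$. Put $x=R-2$ and $k=1+1/x$. The cubic says that $k=R^2/(R+1)$. Consequently,
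$$R-(1-Rh)^+\le k(1+h)\qquad\text{for all }h\ge0. \tag{2}$$
Indeed, (2) holds at $h=0$ and is tight at $h=1/R$. Both sides are linear between these points, and the left side is constant afterwards.

Fix $0<\rho<R$. Choose $J\ge2$, $n$ and $\eta>0$ so that $\theta=R(1/J+\eta+1/n)$ satisfies
$$\varepsilon:=1-\rho(1+\theta)/R>0 .$$
Ramps use a special item of cost 0. Every other item costs $\eta$, and $c(I)$ denotes the total cost of a set $I$ of such items.

A *game* on $(I,P,Q)$, where $P<Q$, is an adversary strategy together with an offline solution. The strategy releases requests for $I$ and for the special item. The offline solution serves these requests, and it includes every item of $I$ at least once in $P$ and at least once in $Q$.

The *span* of the game runs from the start of $P$ to the end of $Q$, and all its requests are released within the span. Its *online cost* consists of what $ALG$ pays for these requests, plus what it pays during the span for the root and for the items of $I$. Its *gain* is the online cost minus $\rho$ times the offline cost.

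**Lemma 5.1.** For every $K\ge0$ there is a constant $C_K$ such that every $(I,P,Q)$ has a game with gain at least $(K\varepsilon-2\rho)\,c(I)-C_K$.

Take $K>2\rho/\varepsilon$ and let $c(I)$ grow. Then $ALG-\rho\cdot OPT$ is unbounded, which proves the multi-item bound.

*Proof of Lemma 5.1.* For $K=0$, release nothing and use two offline services, with $C_0=2\rho$. We now build a game for $K+1$ from games for $K$.

At the start of $P$, release a group of weight $\eta$ for $Q$ on every item of $I$, all with the same points $q_i$. An item is *untouched* until $ALG$ first includes it after this release. Let $h_v\eta$ be the holding cost paid on the group of $v$ in that first service.

We play rounds in a shrinking interval $P'$, initially $P$. We stop when the untouched items cost less than $J$ in total, or when at least $c(I)$ rounds have been played.

**A round.** At the left endpoint $s$ of $P'$, release a ramp on the first half of $P'$. For each untouched item, also release a request that is free until a hard deadline and costs $\infty$ afterwards. These deadlines are distinct interior points of the second half of $P'$.

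Let $t_1$ be the time at which $ALG$ serves the ramp, at cost $b$, and let $\beta=\min\{b,1\}$. Let $t_2<t_3<\cdots$ be its subsequent services. Let $B_j$ be the sum of $(1+h_v)\eta$ over the items first touched in this round by time $t_j$. Define
$$G_1=1+b+B_1-R\beta,\qquad G_j=j+b+B_j-R-kB_{j-1}\quad(j\ge2).$$
The round ends at the first $t_j$ for which $G_j\ge0$ or $j=J$.

As long as the round continues, we claim that
$$B_j\le jx-(x+1)(1-\beta). \tag{3}$$
For $j=1$ this follows from $G_1<0$. For $j\ge2$, the inequality $G_j<0$ and induction give
$$B_j<jx+(1-\beta)-k(x+1)(1-\beta).$$
This implies (3), because $k(x+1)-1\ge x+1$.

In particular $B_j<J$. So an untouched item remains, and its deadline forces another service. If the round ends at $j=J$, then $B_J\ge B_{J-1}$ and (3) give
$$G_J\ge J-R-B_{J-1}/x\ge-R .$$

Items whose deadline in this round is at most $t_j$ are now *retired*. A retired item is *light* if $h_v<1/R$, and *heavy* otherwise. Replace $P'$ by a subinterval just after $t_j$ that precedes all remaining deadlines.

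**The offline solution in a round.** If $j=1$ and $b<1$, postpone the ramp, choosing the new $P'$ so that the ramp costs at most $b+1/n$ there.

Otherwise, make a service at $s$. It serves all outstanding ramps and all deadline requests of the newly retired items. For each light item $v$ among them, it also serves the first $nh_v+1$ requests of the group, at cost $(h_v+1/n)\eta$. Let $o$ be the offline charge of the round.

**The gain of a round.** $ALG$ must include a light item $v$ a second time by $q_{nh_v+1}$. Suppose the round retires $\ell$ light items. We credit the round with online cost
$$a=j+b+B_j+\ell\eta\ \ge\ j .$$

If $j=1$, then $a-Ro\ge G_1-R/n$. If $j\ge2$, then
$$a-Ro= j+b+B_j-R-\sum_{v\text{ newly retired}}\eta\big(R-(1-Rh_v)^+\big)-\frac{R\ell\eta}{n}.$$
Every newly retired item was touched by $t_{j-1}$, except possibly one whose deadline is exactly $t_j$. So (2) gives $a-Ro\ge G_j-R\eta-Ra/n$.

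We have either $G_j\ge0$, or $G_j\ge-R\ge-Ra/J$. In all cases $a-Ro\ge-\theta a$, and hence $a-\rho o\ge\varepsilon a$.

Credit a further $\eta$ for each item first touched between rounds. By the stopping rule, the credited online costs total at least $c(I)-J$. One more offline service in the final $P'$ clears the postponed ramps. The gain so far is at least $\varepsilon(c(I)-J)-\rho$.

**The recursive games.** Partition $I$ into at most $n+2$ classes, and play a game for $K$ on each class.

- The unretired items use the final $P'$ and an initial subinterval of $[q_0,q_1]$.
- The heavy items use two later subintervals of $[q_0,q_1]$.
- The light items with $nh_v=i$ use two subintervals of $(q_{i+1},q_{i+2})$.

The offline services guaranteed by these games serve all remaining deadline requests and group requests for free. Every item of $I$ is included once in $P$ and once in $Q$, as required.

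The spans of these games are disjoint and follow the rounds. Every service of an item credited above precedes that item's own game. So no online cost is counted twice, and the total gain is at least
$$\big((K+1)\varepsilon-2\rho\big)c(I)-\varepsilon J-\rho-(n+2)C_K .$$
This defines $C_{K+1}$ and completes the induction. ∎

## 6 Conclusion and Open Problems

We lowered the ratio for online JRP with arbitrary holding and backlog costs from 5 to 3.65, and extended the model to trees with ratio below $D+2$. We also showed that holding costs make the single-item problem strictly harder.

The exact ratios remain open. In particular, we do not know whether ratio 3 is achievable for multiple items, or whether $\varphi+1$ can be improved for a single item. It also remains open whether multi-level aggregation admits a ratio independent of the depth.
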